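\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title{Total positivity preserving Hadamard multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hadamard product of two totally non-negative (TN) matrices need not be TN. The matrices $H$ such that $H\circ A$ is TN for every TN matrix $A$ form the Hadamard core, which Crans, Fallat and Johnson determined in 2001 for matrices with at most three rows or columns. We determine it for all sizes: it suffices to test $H$ on an explicit finite family of $0$-$1$ matrices. We also (i)~prove a sharp lower bound for $\det(H\circ A)$, (ii)~show that every non-degenerate $H$ in the core sends each matrix whose minors of order at most three are non-negative to a TN matrix, (iii)~decide membership in the core in polynomial time, and (iv)~find the exact range of parameters for which the Gaussian matrices of all sizes lie in the core.
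\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper is about linear maps that preserve total positivity. A real matrix is \textit{totally non-negative of order $r$} (TN$_r$) if its minors of order at most $r$ are non-negative, and \textit{totally positive of order $r$} (TP$_r$) if they are positive. For $r=\infty$ we write TN and TP. The monographs \cite{FJ11,GK,Pinkus} describe the theory of these matrices and its uses in analysis, mechanics and combinatorics.

A linear preserver problem for a set $S$ of matrices has two forms: one may ask for the linear maps that send $S$ onto itself, or for those that send $S$ into itself. For TN matrices the first form is settled. Berman--Hershkowitz--Johnson \cite{BHJ85} treated square matrices, and Choudhury--Yadav \cite{CY24} treated sign regular matrices of every size and sign pattern; see also the survey \cite{CY26}. For $m,n\geq2$, up to transposition and to reversing the order of both rows and columns, the linear maps of the $m\times n$ TN matrices onto themselves are the maps
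\begin{equation}\label{Emult}
A\mapsto H\circ A:=(h_{ij}a_{ij})
\end{equation}
in which $H$ has rank one and positive entries. This leads to the question that we answer here: \textit{for which $H$ does the map \eqref{Emult} send the TN matrices into themselves?}

For positive semidefinite matrices the corresponding question is answered by the Schur product theorem \cite{Schur}: $H$ must itself be positive semidefinite, and this is enough. For TN matrices the analogous statement is false. The matrix
\begin{equation}\label{EW}
W=\begin{pmatrix}1&1&0\\1&1&1\\1&1&1\end{pmatrix}
\end{equation}
is TN, but $\det(W\circ W^T)=-1$. Much work has therefore gone into finding classes of TN matrices that are closed under Hadamard products. These include tridiagonal matrices (Markham \cite{Markham}), Hankel matrices (see Fallat--Johnson--Sokal \cite{FJS17}) and certain Toeplitz matrices (Wagner \cite{Wagner}). For recent work on Hadamard products, Hadamard powers and entrywise transforms of TN matrices, see \cite{AKOS,BGKP,FMS}.

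The question above was taken up in 2001 by Crans--Fallat--Johnson \cite{CFJ01}, who called the set of such $H$ the \textit{Hadamard core}; see also \cite[Chapter 8]{FJ11}. They determined the core when $\min\{m,n\}\leq3$. In particular, a $3\times3$ TN matrix $H$ belongs to it if and only if $H\circ W$ and $H\circ W^T$ are TN. They also found the zero patterns that force a TN matrix to lie in the core. For arbitrary sizes, a theorem of Katkova--Vishnyakova \cite{KV06} implies that the core contains every matrix with positive entries such that $h_{ij}h_{i+1,j+1}\geq4h_{i,j+1}h_{i+1,j}$ for all $i,j$. To our knowledge, no description of the core has been proved for any size with $m,n\geq4$. We give one for all sizes, using the following notions.

\begin{defn}\label{Dmain}
All matrices in this paper are real.
\begin{enumerate}
\item A matrix $H$ is a \textit{multiplier} if $H\circ A$ is TN for every TN matrix $A$ of the same size.
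\item For a square matrix $B$, let $B^{\sC}$ be obtained by repeating the first column of $B$ and then placing the row $(1,1,0,\dots,0)$ on top. Let $B^{\sR}:=((B^T)^{\sC})^T$. A \textit{zigzag matrix} of order $k$ is a matrix obtained from the $1\times1$ matrix $(1)$ by $k-1$ of these operations.
\item For a square matrix $K$, let $\zeta(K):=\min_Z\det(K\circ Z)$, where $Z$ runs over the zigzag matrices of the same order.
\item A submatrix is \textit{contiguous} if its rows are consecutive and so are its columns.
\item $H$ is a \textit{staircase matrix} if, whenever $h_{ij}=0$, either $h_{i'j'}=0$ for all $i'\leq i$, $j'\geq j$, or $h_{i'j'}=0$ for all $i'\geq i$, $j'\leq j$.
\item $H$ is \textit{degenerate} if it has a $4\times4$ submatrix with positive entries whose central $2\times2$ minor vanishes. In particular, TP$_2$ matrices are non-degenerate.
\end{enumerate}
\end{defn}

Zigzag matrices are TN, and there are $2^{k-2}$ of each order $k\geq2$. The one of order two is the all-ones matrix, and those of order three are $W$ and $W^T$. Those of order four are
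\[
\begin{pmatrix}1&1&0&0\\1&1&1&0\\1&1&1&1\\1&1&1&1\end{pmatrix},\qquad
\begin{pmatrix}1&1&0&0\\1&1&1&1\\1&1&1&1\\0&0&1&1\end{pmatrix}
\]
and their transposes. We borrow the name from the zig-zag networks of Skandera \cite{Skandera}. Our first theorem classifies the multipliers.

\begin{utheorem}\label{TA}
Let $m,n\geq1$ and $H\in\mathbb{R}^{m\times n}$. The following are equivalent.
\begin{itemize}
\item[(1)] $H\circ A$ is TN for every $m\times n$ TN matrix $A$.
\item[(2)] $H\circ A$ is TN for every $m\times n$ TN matrix $A$ with entries in $\{0,1\}$.
\item[(3)] $\zeta(K)\geq0$ for every square submatrix $K$ of $H$.
\item[(4)] Deleting the zero rows and columns of $H$ leaves a staircase matrix, all of whose contiguous square submatrices $K$ satisfy $\zeta(K)\geq0$.
\end{itemize}
Moreover, $H\circ A$ is TP for every TP matrix $A$ if and only if these conditions hold and all entries of $H$ are positive.
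\end{utheorem}

\begin{rem}
No zigzag matrix can be left out of (3) or (4); see Remark~\ref{Rneeded}. Applying Theorem~\ref{TA} to submatrices shows that \eqref{Emult} preserves the TN$_k$ matrices if and only if (3) holds for all $K$ of order at most $k$. In the same way, (3) describes the multipliers of TN kernels on arbitrary totally ordered sets.
\end{rem}

Oppenheim's inequality \cite{Oppenheim} states that $\det(H\circ A)\geq(\det H)\prod_ia_{ii}$ for positive semidefinite $H$ and $A$. Its relation to the Hadamard core was examined in \cite{CFJ01}. Our second theorem gives the best constant in this inequality for every multiplier $H$. It also shows that non-degenerate multipliers do more than preserve total positivity: they produce it from the minors of order at most three.

\begin{utheorem}\label{TB}
Let $H\in\mathbb{R}^{m\times n}$ be a multiplier.
\begin{itemize}
\item[(1)] If $m=n$, then every $n\times n$ TN matrix $A$ satisfies
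\begin{equation}\label{EOpp}
\det(H\circ A)\geq\zeta(H)\,a_{11}a_{22}\cdots a_{nn},
\end{equation}
and equality holds for some zigzag matrix $A$.
\item[(2)] If $H$ is non-degenerate, then $H\circ A$ is TN for every $m\times n$ TN$_3$ matrix $A$. If also $m=n$, then \eqref{EOpp} holds for all such $A$.
\end{itemize}
\end{utheorem}

The number of tests in Theorem~\ref{TA} is exponential in the size of $H$. They can nevertheless be carried out together in polynomial time.

\begin{utheorem}\label{TC}
One can decide whether $H\in\mathbb{R}^{m\times n}$ is a multiplier with $O(mn\min\{m,n\}^3)$ arithmetic operations and comparisons. For rational $H$, the problem is decidable in polynomial time.
\end{utheorem}

Finally, we consider the Gaussian matrices $G_n(q):=(q^{(i-j)^2/2})_{i,j=1}^n$, which are TP for all $0<q<1$. The condition of Katkova--Vishnyakova shows that they are multipliers for $q\leq1/4$. We find the exact threshold.

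\begin{utheorem}\label{TD}
Let $0<q<1$, and let $q_0=0.29559\ldots$ be the real root of $q^3+q^2+3q=1$. The following are equivalent.
\begin{itemize}
\item[(1)] $G_n(q)$ is a multiplier for every $n$.
\item[(2)] $G_n(q)\circ A$ is TN for every $n$ and every $n\times n$ TN$_3$ matrix $A$.
\item[(3)] $q\leq q_0$.
\end{itemize}
\end{utheorem}

\begin{rem}
One cannot replace TN$_3$ by TN$_2$ in Theorem~\ref{TB}(2). The tridiagonal matrix $A$ with ones on its three diagonals is TN$_2$. If $1/4<q\leq q_0$ and $n$ is large, then $G_n(q)\circ A$ has the negative eigenvalue $1-2\sqrt q\cos\frac{\pi}{n+1}$, so it is not TN. The all-ones matrix $H$ shows that non-degeneracy cannot be dropped either.
\end{rem}

The main step in the proofs compares $\det(H\circ A)$ with the two determinants obtained by replacing $A$ with $B^{\sC}$ and $B^{\sR}$, where $B$ is $A$ without its first row and column. We show that the zigzag tests force the terms in the Laplace expansions of $\det(H\circ A)$ to decrease at a definite rate, unless $H$ has a very special form. The comparison then becomes an inequality between alternating sums. The study of partial Laplace expansions of TN matrices goes back to Gantmacher--Krein \cite{GK}, and decay estimates of this general kind also underlie \cite{KV06}.

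\medskip
\noindent\textbf{Organization of the paper:} Section~\ref{S2} contains the preliminary results, the comparison inequality, and the proofs of Theorems~\ref{TA} and~\ref{TB}. Theorems~\ref{TC} and~\ref{TD} are proved in Section~\ref{S3}.

\section{Theorems~\ref{TA} and~\ref{TB}: Multiplier problem for total positivity}\label{S2}

Throughout this section $r$ stands for either $3$ or $\infty$. We use the following notation.
\begin{itemize}
\item[(i)] $[a,b]$ is the set of integers from $a$ to $b$, and $X[I|J]$ is the submatrix of $X$ with rows $I$ and columns $J$. For square $X$, the principal submatrices on the indices $\geq k$ and $\leq k$ are $X_{\geq k}$ and $X_{\leq k}$. An empty determinant equals $1$. The matrix units are $E_{ij}$, and $J_k$ is the $k\times k$ all-ones matrix.
\item[(ii)] Let $K=(k_{ij})_{i,j\geq1}$ have at least two rows and two columns. Then $\sC K$ is obtained by deleting the first row of $K$ and replacing the first two columns by the single column $(k_{11}k_{i2}-k_{12}k_{i1})_{i\geq2}$. We put $\sR K:=(\sC(K^T))^T$.
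\item[(iii)] $\cZ_\infty$ is the class of all matrices that satisfy Theorem~\ref{TA}(3), and $\cZ_3$ consists of its non-degenerate members. All of these matrices are TN$_2$.
\item[(iv)] The \textit{cell} $(i,j)$ of $H$ is the submatrix $H[\{i,i+1\}|\{j,j+1\}]$. It is \textit{full} if its entries are positive, and \textit{null} if it is full and singular.
\end{itemize}

We need three classical facts.

\begin{theorem}[see \cite{GK,Pinkus,Whitney}]\label{Tclassical}
\leavevmode
\begin{itemize}
\item[(a)] Products and direct sums of TN$_r$ matrices are TN$_r$.
\item[(b)] The $m\times n$ TP$_r$ matrices are dense in the $m\times n$ TN$_r$ matrices.
\item[(c)] Every square TN matrix $X=(x_{ij})_{i,j\geq1}$ satisfies $\det X\leq x_{11}\det X_{\geq2}$.
\end{itemize}
\end{theorem}

We also use the three-term Pl\"ucker relation. Given a $k\times(k+1)$ matrix, let $P_a$ be the minor that omits column $a$. Fix one row, and let $P_{ab}$ be the minor that omits this row and the columns $a,b$. Then
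\begin{equation}\label{EPl}
P_bP_{ac}=P_aP_{bc}+P_cP_{ab}\qquad(a<b<c).
\end{equation}

Since $B^{\sC}=((1)\oplus B)(J_2\oplus I)$, zigzag matrices are TN. They remain TN when zero rows and columns are inserted. This proves (1)$\implies$(2)$\implies$(3) in Theorem~\ref{TA}, so every multiplier lies in $\cZ_\infty$. For the converse we begin with five lemmas.

\begin{lemma}\label{Lclosed}
If $K$ and $B$ are square of orders $k\geq2$ and $k-1$, then
\begin{equation}\label{Econd}
\det(K\circ B^{\sC})=\det(\sC K\circ B),\qquad\det(K\circ B^{\sR})=\det(\sR K\circ B).
\end{equation}
Hence $\zeta(K)=\min\{\zeta(\sC K),\zeta(\sR K)\}$. The class $\cZ_r$ is closed under transposition, passing to submatrices, and the operations $\sC$ and $\sR$.
\end{lemma}

\begin{proof}
Expansion along the first row or column gives \eqref{Econd}, and the formula for $\zeta$ follows. Closure under transposition and submatrices is clear. A square submatrix of $\sC H$ is either a submatrix of $H$, or equals $\sC K$ for a square submatrix $K$ of $H$. So $\cZ_\infty$ is closed under $\sC$. If $H$ has non-negative entries and $h_{11}h_{i2}-h_{12}h_{i1}>0$, then $h_{i2}>0$. Also, the central minor of a $4\times4$ submatrix does not meet its first column. So if $\sC H$ is degenerate, then so is $H$. The assertions on $\sR$ follow by transposition.
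\end{proof}

\begin{lemma}\label{Lstair}
A TN$_2$ matrix without zero rows or columns is a staircase matrix. Submatrices of a staircase matrix are staircase matrices, and the non-zero entries in each row and column are consecutive. If $K$ is a square staircase matrix, then:
\begin{itemize}
\item[(a)] If some diagonal entry of $K$ vanishes, then $\det(K\circ X)=0$ for all $X$.
\item[(b)] Otherwise, $k_{ij}=0$ with $i<j$ implies $k_{i'j'}=0$ for all $i'\leq i$, $j'\geq j$. The same holds for $K^T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be TN$_2$, with $h_{ij}=0$, $h_{il}>0$ and $h_{kj}>0$. After reversing both rows and columns if necessary, $l<j$. The minors in rows $i',i$ and columns $l,j$ give $h_{i'j}=0$ for $i'\leq i$. So $k>i$, and the minors in rows $i',k$ and columns $j,j'$ give $h_{i'j'}=0$ for $i'\leq i$, $j'\geq j$. In (a), $K$ has a zero block whose dimensions add up to more than the order of $K$. The other assertions are immediate from the definition.
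\end{proof}

\begin{lemma}\label{Lstrict}
Let $K$ be square with positive diagonal. Suppose that $\det(K_{\geq k}\circ B)\geq0$ for every $k$ and every TN$_r$ matrix $B$ of the appropriate order. Then $\det(K\circ B)>0$ for every TP$_r$ matrix $B$.
\end{lemma}

\begin{proof}
For small $\delta>0$ the matrix $B-\delta E_{11}$ is TP$_r$. So $\det(K\circ B)\geq\delta k_{11}\det(K_{\geq2}\circ B_{\geq2})$, and we conclude by induction on the order.
\end{proof}

\begin{lemma}\label{Lcells}
Let $H\in\cZ_\infty$.
\begin{itemize}
\item[(a)] If the cells $(i,j)$ and $(i+1,j+1)$ are full and one of them is null, then the cells $(i,j+1)$ and $(i+1,j)$ are null.
\item[(b)] Let $H=(h_{ij})_{i,j=0}^n$ with $h_{ij}>0$ for $|i-j|\leq1$. Suppose that the cell $(i,i)$ is null for some $i\in[1,n-2]$. Then $H$ is degenerate. Moreover, either $h_{k-1,k+1}=h_{k+1,k-1}=0$ for some $k\in[1,n-1]$, or
\[
H=D(J_{n+1}+\alpha E_{00}+\beta E_{nn})D'
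\]
with $\alpha,\beta\geq0$ and positive diagonal matrices $D,D'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) After positive scaling of rows and columns, the $3\times3$ submatrix that contains the two cells is
\[
\begin{pmatrix}1+\tau&1&x\\1&1&1\\y&1&1+\sigma\end{pmatrix},\qquad x,y\leq1,\quad\tau\sigma=0.
\]
The tests with $W$ and $W^T$ read $\tau\sigma\geq1-y$ and $\tau\sigma\geq1-x$. So $x=y=1$.

(b) We apply (a) repeatedly. The cells $(i-1,i)$ and $(i,i+1)$ are null, hence so is $(i-1,i+1)$. The same holds for their mirror images in the diagonal. Thus the principal submatrix on $[i-1,i+2]$ has positive entries, and $H$ is degenerate.

Suppose the first alternative fails. Then for each $k\in[1,n-1]$, one of the cells $(k-1,k)$, $(k,k-1)$ is full. Taking $k=i+2$ shows that $(i+1,i+1)$ is null if $i+1\leq n-2$. Taking $k=i-1$ shows that $(i-1,i-1)$ is null if $i-1\geq1$. Hence $(l,l)$ is null for all $l\in[1,n-2]$. By induction on $|l-l'|$, every cell $(l,l')$ with $l\neq l'$ is null. So the entries of $H$ are positive, and $H$ becomes a matrix of rank one when $h_{00}$ and $h_{nn}$ are lowered by suitable non-negative amounts.
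\end{proof}

The last lemma is the inequality between alternating sums mentioned in the introduction. Terms of a sequence with index greater than $n$ are read as zero.

\begin{lemma}\label{Lalt}
Let $n\geq2$, and let $A=(a_{ij})_{i,j=0}^n$ be TP$_3$, with $a_{1j}=a_{i1}=1$ for all $i,j$. Let $s_1,\dots,s_n$, $t_2,\dots,t_n$ and $\theta_2,\dots,\theta_n$ be non-negative numbers such that
\begin{itemize}
\item[(i)] $a_{i+1,i+1}s_{i+1}\leq a_{i,i+1}s_i$ for $1\leq i<n$;
\item[(ii)] $a_{j+1,j+1}t_{j+1}\leq\theta_ja_{j+1,j}t_j$ and $\theta_j+\theta_{j+1}\leq1$ for $2\leq j<n$;
\item[(iii)] $a_{22}s_2t_2\leq s_1(t_2-t_3)$.
\end{itemize}
Put
\[
S=\sum_{i=2}^n(-1)^is_i,\quad T=\sum_{j=2}^n(-1)^jt_j,\quad E=\sum_{i=2}^n(-1)^i(1-a_{i0})s_i,\quad F=\sum_{j=2}^n(-1)^j(1-a_{0j})t_j.
\]
If $E\geq0$, then $EF\leq(a_{00}-1)(s_1-S)T$.
\end{lemma}

\begin{proof}
For $i,j\geq2$, the numbers
\[
b_{00}=a_{00}-1,\qquad b_{0j}=1-a_{0j},\qquad b_{i0}=1-a_{i0},\qquad b_{ij}=a_{ij}-1
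\]
are $2\times2$ minors of $A$, hence positive. The $2\times2$ minors also show that each row and column of $A$ with index at least $2$ is increasing. So $(s_i)$ and $(t_j)$ are non-increasing, whence $S\geq0$ and $T\geq t_2-t_3\geq0$. We may assume $t_2>0$, since otherwise $F=T=0$.

\smallskip\noindent\textbf{Step 1.} For $i\geq2$ put $\gamma_i=\prod_{l=2}^{i-1}a_{l,l+1}/a_{l+1,l+1}$ and $\mu_i=a_{ii}\gamma_i$. We claim that
\begin{equation}\label{Estep1}
b_{0j}E\leq b_{00}(\mu_js_2-S)\qquad(2\leq j\leq n).
\end{equation}
Fix $j$, and let $c_i=b_{i0}b_{0j}/b_{ij}$. The minors of $A$ in columns $0,1,j$ and rows $0,1,2$ or $1,i,i+1$ give $b_{00}\geq c_2\geq\dots\geq c_n>0$. By Abel summation,
\[
b_{0j}E=\sum_{i=2}^nc_i(-1)^ib_{ij}s_i\leq b_{00}\max_{2\leq l\leq n}\sum_{i=2}^l(-1)^i(a_{ij}-1)s_i,
\]
because the maximum is non-negative. It is attained at an even $l$, and then $\sum_{i=2}^l(-1)^is_i\geq S$. It remains to see that $\sum_{i=2}^l(-1)^ia_{ij}s_i\leq\mu_js_2$. The ratio
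\[
\frac{a_{i+1,j}\gamma_{i+1}}{a_{ij}\gamma_i}=\frac{a_{i+1,j}\,a_{i,i+1}}{a_{ij}\,a_{i+1,i+1}}
\]
is at least $1$ for $i<j$ and at most $1$ for $i\geq j$. So the sequence $(a_{ij}\gamma_i)_{i\geq2}$ is unimodal with maximum $\mu_j$. It is therefore a combination of indicator functions of intervals, with non-negative coefficients that add up to $\mu_j$. By (i), $(s_i/\gamma_i)_{i\geq2}$ is non-increasing, so its alternating sum over any interval is at most $s_2$. This proves \eqref{Estep1}.

\smallskip\noindent\textbf{Step 2.} We claim that
\begin{equation}\label{Estep2}
E\,(F-b_{02}T)\leq b_{00}a_{22}s_2t_3.
\end{equation}
Both sides vanish if $n=2$, so let $n\geq3$. For $j\geq3$ put
\[
\rho_j=\frac{a_{22}}{a_{2j}},\qquad w_j=\frac{a_{02}-a_{0j}}{a_{2j}-a_{22}}\cdot a_{2j}t_j,
\]
so that $F-b_{02}T=\sum_{j\geq3}(-1)^j(1-\rho_j)w_j$. The numbers $\rho_j\in(0,1)$ decrease. The first factor of $w_j$ is positive, and it decreases because of the minors of $A$ in rows $0,1,2$ and columns $2,j,j+1$. The second factor is non-increasing by (ii), as $A$ is TP$_2$. Hence for even $j\geq4$,
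\[
(1-\rho_j)w_j-(1-\rho_{j-1})w_{j-1}\leq(\rho_{j-1}-\rho_j)w_j\leq\rho_{j-1}(1-\rho_j)w_j\leq\rho_3b_{0j}t_j.
\]
If $n$ is odd, the unpaired last term is non-positive. Put $U_j=\mu_jt_j$. By \eqref{Estep1}, and since $E,S\geq0$,
\[
E\,(F-b_{02}T)\leq b_{00}\rho_3s_2\,(U_4+U_6+\cdots).
\]
Now $\mu_{j+1}/\mu_j=a_{j,j+1}/a_{jj}\leq a_{j+1,j+1}/a_{j+1,j}$. So (ii) gives $U_{j+1}\leq\theta_jU_j$, and then $U_{j+1}+U_{j+2}\leq U_j$. Consequently $U_4+U_6+\cdots\leq U_3=a_{23}t_3$, which proves \eqref{Estep2}.

\smallskip\noindent\textbf{Step 3.} Combining \eqref{Estep2} with the case $j=2$ of \eqref{Estep1} gives
\[
EF\leq b_{00}\bigl(a_{22}s_2(T+t_3)-ST\bigr).
\]
Since $T\geq t_2-t_3$, we have $(t_2-t_3)(T+t_3)\leq t_2T$. So (iii) gives $a_{22}s_2(T+t_3)\leq s_1T$, as required.
\end{proof}

We now state the comparison inequality. It is convenient to number rows and columns from $0$.

\begin{theorem}\label{Tkey}
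Let $n\geq1$, let $H=(h_{ij})_{i,j=0}^n\in\cZ_r$, and let $A=(a_{ij})_{i,j=0}^n$ be TN$_r$. Then
\begin{equation}\label{Ekey}
\det(H\circ A)\geq a_{00}\min\bigl\{\det\bigl(H\circ(A_{\geq1})^{\sC}\bigr),\ \det\bigl(H\circ(A_{\geq1})^{\sR}\bigr)\bigr\},
\end{equation}
and
\begin{equation}\label{Ezeta}
\det(H\circ A)\geq\zeta(H)\,a_{00}\cdots a_{nn}\geq0.
\end{equation}
\end{theorem}

The proof is by induction on $n$. For $n=1$, both statements follow from $a_{01}a_{10}\leq a_{00}a_{11}$. Let $n\geq2$, and assume the theorem for matrices of order at most $n$. By Lemma~\ref{Lclosed} and the induction hypothesis, \eqref{Ekey} implies \eqref{Ezeta}. The induction hypothesis also gives:
\begin{equation}\label{EIH}
\text{if $G\in\cZ_r$ has at most $n$ rows or at most $n$ columns, and $B$ is TN$_r$, then $G\circ B$ is TN.}
\end{equation}

We make some reductions. By Theorem~\ref{Tclassical}(b) we may assume that $A$ is TP$_r$. Inequality \eqref{Ekey} is unaffected by positive scaling of the rows and columns of $H$ or of $A$. If $H$ has a zero row or column, all three determinants vanish. So we may assume that $H$ is a staircase matrix, and by Lemma~\ref{Lstair}(a) that its diagonal is positive.

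Suppose $h_{k,k+1}h_{k+1,k}=0$ for some $k$. Then $H$ is block triangular by Lemma~\ref{Lstair}(b), and the three determinants have the common factor $\det(H\circ A)_{\geq k+1}\geq0$. So \eqref{Ekey} is an equality if $k=0$, and follows from the induction hypothesis for $H_{\leq k}$ if $k\geq1$. From now on we therefore assume that
\[
h_{ij}>0\qquad\text{whenever }|i-j|\leq1.
\]
Put $M=H\circ A$. By \eqref{EIH} and Lemma~\ref{Lstrict}, every proper minor of $M$ is non-negative, and is positive if its diagonal entries are positive. In particular, the numbers
\[
\Delta_k:=\det M_{\geq k},\qquad\pi_k:=\frac{\Delta_k}{a_{kk}\Delta_{k+1}}\qquad(1\leq k\leq n)
\]
are positive, where $\Delta_{n+1}=1$. We call the cells $(i,i)$ with $i\in[1,n-2]$ \textit{interior}, and treat two cases separately.

\begin{proof}[Proof of \eqref{Ekey} when some interior cell of $H$ is null]
By Lemma~\ref{Lcells}(b), $H$ is degenerate, so $r=\infty$. That lemma leaves two possibilities.

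First let $H=J_{n+1}+\alpha E_{00}+\beta E_{nn}$, after scaling. By \eqref{Econd}, the right side of \eqref{Ekey} is $\alpha a_{00}\Delta_1$. The left side is $\alpha a_{00}\Delta_1+\det A+\beta a_{nn}\det A_{\leq n-1}$, which is at least as large.

Next let $h_{k-1,k+1}=h_{k+1,k-1}=0$ with $k\in[1,n-1]$. Then $h_{ij}=h_{ji}=0$ for $i<k<j$. Scale $A$ so that $a_{kk}=1$, and let $H^*$ be $H_{\leq k}$ with its last diagonal entry replaced by $\pi_k$. Taking the Schur complement of $M_{\geq k+1}$ gives
\begin{equation}\label{Ecut}
\det(H\circ X)=\Delta_{k+1}\det(H^*\circ X_{\leq k})\qquad\text{whenever }X_{\geq k}=A_{\geq k}.
\end{equation}
This applies to all three determinants in \eqref{Ekey}. So \eqref{Ekey} follows from the induction hypothesis for $H^*$, once we know that $H^*\in\cZ_\infty$.

Let $K$ be a square submatrix of $H^*$ that contains the altered entry, and let $Z$ be a zigzag matrix of the same order. Let $\widehat K$ be the submatrix of $H$ on the rows and columns of $K$ together with those in $[k+1,n]$. Let $\widehat Z$ be obtained from $A_{\geq k}$ by the sequence of operations that produces $Z$ from $(1)$. Then $\widehat Z$ has leading block $Z$ and trailing block $A_{\geq k}$. As in \eqref{Ecut},
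\[
\Delta_{k+1}\det(K\circ Z)=\det(\widehat K\circ\widehat Z).
\]
By Lemma~\ref{Lclosed}, the right side equals $\det(G\circ A_{\geq k})$ for some $G\in\cZ_\infty$ of order $n-k+1\leq n$. It is non-negative by \eqref{EIH}. Hence $H^*\in\cZ_\infty$.
\end{proof}

For the second case, assume that \textit{no interior cell of $H$ is null}. All of our assumptions are invariant under transposing $H$ and $A$, so the transposed forms of the next three propositions hold as well. Put
\[
\nu_j:=h_{j+1,j}/\pi_{j+1}\qquad(1\leq j<n).
\]

\begin{prop}\label{Pdecay1}
Let $1\leq j<n$. Let $G\in\cZ_r$ have rows indexed by $[j-1,n]$ and columns indexed by $[j,n]$, and suppose $G$ agrees with $H$ outside its first row. Then $g_{j-1,j+1}\nu_j\leq g_{j-1,j}$.
\end{prop}

\begin{proof}
If $j=n-1$, then $\pi_n=h_{nn}$, and the assertion holds because $G$ is TN$_2$. Let $j\leq n-2$, so that the cell $(j,j)$ is non-singular. After shifting indices we may take $j=1$ and $n\geq3$. We must prove $g_{01}\Delta_2\geq a_{22}g_{02}h_{21}\Delta_3$. Put $B=A_{\geq3}$. By \eqref{Ekey} for $H_{\geq2}$, it is enough to show that
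\begin{equation}\label{Egoal}
g_{01}\det(H_{\geq2}\circ X)\geq g_{02}h_{21}\Delta_3\qquad\text{for }X=B^{\sR}\text{ and }X=B^{\sC}.
\end{equation}

We reduce this to a statement about a $4\times3$ matrix $K$, with rows $[0,3]$ and columns $[1,3]$. Let $Y$ denote an arbitrary $4\times3$ TN matrix.

If $X=B^{\sR}$, let $K$ be $G[[0,3]|[1,3]]$ with its last column replaced by
\[
k_{i3}:=\det\bigl(G[\{i\}\cup[4,n]\,|\,[3,n]]\circ B\bigr),\qquad0\leq i\leq3.
\]
The matrix $\widehat Y=(Y\oplus I_{n-3})(I_2\oplus B)$ is TN$_r$. Its row $i$ is $(y_{i1},y_{i2},y_{i3}a_{33},\dots,y_{i3}a_{3n})$ for $i\leq3$, and $(0,0,a_{i3},\dots,a_{in})$ for $i\geq4$. By Laplace expansion, if $3\in J$ then
\begin{equation}\label{Elift}
\det(K\circ Y)[I|J]=\det(G\circ\widehat Y)[I\cup[4,n]\,|\,J\cup[4,n]],
\end{equation}
which is non-negative by \eqref{EIH}. The minors with $3\notin J$ involve only entries of $G$ and $Y$, so they are non-negative too.

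If $X=B^{\sC}$, let $K$ be $G[[0,3]|[1,3]]$ with its last row replaced by
\[
k_{3l}:=\det\bigl(G[[3,n]\,|\,\{l\}\cup[4,n]]\circ B\bigr),\qquad1\leq l\leq3.
\]
Now \eqref{Elift} holds whenever $3\in I$, with $\widehat Y=(I_3\oplus B)(Y\oplus I_{n-3})$. The minors with $3\notin I$ again involve only entries of $G$ and $Y$.

In both cases $K$ is a multiplier, $k_{33}=\Delta_3$, and $\det(H_{\geq2}\circ X)=k_{22}k_{33}-k_{23}k_{32}$. Put
\[
w_i=k_{01}k_{33}k_{i2}-k_{02}k_{33}k_{i1}-k_{01}k_{32}k_{i3}\qquad(i=1,2).
\]
Then \eqref{Egoal} says that $w_2\geq0$. If $k_{23}=0$, this holds because $K$ is TN$_2$. Let $k_{23}>0$. Direct expansion gives
\begin{align*}
k_{23}w_1-k_{13}w_2&=k_{33}\det\bigl(K[[0,2]|[1,3]]\circ W\bigr)\geq0,\\
k_{11}w_2-k_{21}w_1&=k_{01}\det\bigl(K[[1,3]|[1,3]]\circ W^T\bigr)\geq0.
\end{align*}
Eliminating $w_1$, we get $(k_{11}k_{23}-k_{21}k_{13})w_2\geq0$. The cell $(1,1)$ of $K$ is that of $H$, so it is full and non-singular. Hence
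\[
k_{21}k_{13}k_{22}\leq k_{21}k_{12}k_{23}<k_{11}k_{22}k_{23}.
\]
Thus $k_{11}k_{23}>k_{21}k_{13}$, and $w_2\geq0$.
\end{proof}

For $2\leq j<n$, define $\kappa_j:=0$ if $h_{j-2,j+1}=0$, and otherwise
\[
\kappa_j:=\frac{h_{j-2,j+1}\,h_{j-1,j}}{h_{j-2,j}\,h_{j-1,j+1}}\in(0,1].
\]
The denominator is positive by Lemma~\ref{Lstair}(b).

\begin{prop}\label{Pdecay2}
The following inequalities hold.
\begin{itemize}
\item[(a)] $h_{i,j+1}\nu_j\leq h_{ij}$ for $1\leq j<n$ and $i\leq j-1$.
\item[(b)] $h_{i,j+1}\nu_j\leq\kappa_jh_{ij}$ for $2\leq j<n$ and $i\leq j-2$.
\item[(c)] $h_{i,j+2}\nu_{j+1}\leq(1-\kappa_j)h_{i,j+1}$ for $2\leq j\leq n-2$ and $i\leq j-1$.
\end{itemize}
\end{prop}

\begin{proof}
In each part it suffices to treat the largest value of $i$. Indeed, if $i<i'\leq l$ and $h_{i,l+1}>0$, then $h_{i',l+1}>0$ by Lemma~\ref{Lstair}(b), and $h_{i'l}/h_{i',l+1}\leq h_{il}/h_{i,l+1}$ because $H$ is TN$_2$.

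Part (a) is Proposition~\ref{Pdecay1} for a submatrix $G$ of $H$. Part (b) follows from (a) and the definition of $\kappa_j$.

For (c), shift indices so that $j=2$ and $i=1$. By (a) we may assume $h_{03}>0$, and clearly we may assume $h_{14}>0$. Let $G=\sR(H[[1,n]|[2,n]])$. It lies in $\cZ_r$, and its first row has entries $g_l=h_{12}h_{2l}-h_{22}h_{1l}$ for $l\geq3$. Proposition~\ref{Pdecay1} gives $g_4\nu_3\leq g_3$. Moreover,
\[
(h_{02}h_{13}-h_{03}h_{12})g_4-h_{02}h_{14}g_3=h_{12}\det\bigl(H[[0,2]|[2,4]]\circ W\bigr)\geq0.
\]
Dividing by $h_{02}$, we obtain
\[
(1-\kappa_2)h_{13}g_4\geq h_{14}g_3\geq h_{14}\nu_3g_4.
\]
This proves (c) if $g_4>0$. If $g_4=0$, it forces $g_3=0$, so the cell $(1,2)$ is null. The cell $(2,3)$ is full because $h_{14}>0$. By Lemma~\ref{Lcells}(a), the interior cell $(2,2)$ is then null, which we have excluded.
\end{proof}

For $0\leq k\leq j\leq n$, define
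\[
y^k_j:=\det M[[k+1,n]\,|\,[k,n]\setminus\{j\}].
\]
These minors have positive diagonal entries, so they are positive. For $1\leq j<n$, put $\lambda_j:=y^j_{j+1}/y^j_j$.

\begin{prop}\label{Pratio}
For $1\leq j<n$ and $0\leq k\leq j$,
\[
y^k_{j+1}\leq\lambda_jy^k_j\qquad\text{and}\qquad\lambda_j\leq\nu_j\,\frac{a_{j+1,j}}{a_{j+1,j+1}}.
\]
This remains true if column $0$ of $A$ is replaced by a copy of column $1$.
\end{prop}

\begin{proof}
For $k<j$, apply \eqref{EPl} to the TN matrix $M[[k+1,n]|[k,n]]$, with its first row and the columns $k<j<j+1$. This gives $y^k_jy^{k+1}_{j+1}\geq y^k_{j+1}y^{k+1}_j$. As $y^{k+1}_j>0$, the first inequality follows by downward induction on $k$. The second holds because $y^j_j=\Delta_{j+1}$, while $y^j_{j+1}\leq h_{j+1,j}a_{j+1,j}\Delta_{j+2}$ by Theorem~\ref{Tclassical}(c). Replacing column $0$ by column $1$ keeps $A$ in the class TN$_r$. It changes only the minors $y^0_j$, whose strict positivity was not used.
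\end{proof}

\begin{proof}[Proof of \eqref{Ekey} when no interior cell of $H$ is null]
Scale $A$ so that $a_{1j}=a_{i1}=1$ for all $i,j$. Then $a_{00}>1$, the vectors $\bu=(a_{01},\dots,a_{0n})$ and $\bv=(a_{10},\dots,a_{n0})$ are decreasing, and $a_{j+1,j},\,a_{j,j+1}<a_{j+1,j+1}$ for $j\geq1$. Define a bilinear form on row vectors in $\mathbb{R}^n$ by
\[
\Phi(\mathbf{x},\mathbf{x}'):=-\det\left(H\circ\begin{pmatrix}0&\mathbf{x}\\(\mathbf{x}')^T&A_{\geq1}\end{pmatrix}\right).
\]
Let $\be=(1,0,\dots,0)$ and $\one=(1,\dots,1)$. The three determinants in \eqref{Ekey} are
\[
a_{00}h_{00}\Delta_1-\Phi(\bu,\bv),\qquad h_{00}\Delta_1-\Phi(\be,\one),\qquad h_{00}\Delta_1-\Phi(\one,\be).
\]
So we must prove that
\begin{equation}\label{EPhi}
\Phi(\bu,\bv)\leq a_{00}C,\qquad\text{where }C:=\max\{\Phi(\be,\one),\Phi(\one,\be)\}.
\end{equation}

Laplace expansion gives
\[
\Phi(\mathbf{x},\bv)=\sum_{j=1}^n(-1)^{j-1}x_jt_j,\qquad\Phi(\be,\mathbf{x})=\sum_{i=1}^n(-1)^{i-1}x_is_i,
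\]
where
\[
t_j:=h_{0j}y^0_j,\qquad s_i:=h_{01}h_{i0}\det M[[1,n]\setminus\{i\}\,|\,[2,n]].
\]
We check the hypotheses of Lemma~\ref{Lalt} for these numbers. Hypothesis (i) follows from the transposed forms of Propositions~\ref{Pdecay2}(a) and~\ref{Pratio}, with $k=1$.

For $1\leq j\leq n$, put $\theta_j=h_{0,j+1}\nu_j/h_{0j}$ if $j<n$ and $h_{0,j+1}>0$, and $\theta_j=0$ otherwise. Proposition~\ref{Pratio} gives $a_{j+1,j+1}t_{j+1}\leq\theta_ja_{j+1,j}t_j$. Proposition~\ref{Pdecay2} gives $\theta_j\leq1$ for all $j$, and $\theta_j\leq\kappa_j$, $\theta_{j+1}\leq1-\kappa_j$ for $2\leq j<n$. So (ii) holds.

For (iii), put $z_j=h_{1j}y^2_j$ for $2\leq j\leq n$. Then $z_2=h_{12}\Delta_3>0$ and
\[
\det M[[1,n]\setminus\{2\}\,|\,[2,n]]=z_2-z_3+z_4-\cdots.
\]
Therefore
\begin{equation}\label{Eroom}
\frac{a_{22}s_2}{s_1}=\frac{h_{20}h_{12}}{h_{10}\pi_2}\cdot\frac{z_2-z_3+z_4-\cdots}{z_2}.
\end{equation}
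The first factor is at most $1$, by the transposed form of Proposition~\ref{Pdecay2}(a). This proves (iii) if $n=2$. Let $n\geq3$. By Propositions~\ref{Pdecay2} and~\ref{Pratio}, the sequence $(z_j)$ is non-increasing and $z_4\leq(1-\kappa_2)z_3$. So the second factor in \eqref{Eroom} is at most $1-\kappa_2z_3/z_2$. On the other hand, $z_3/z_2=h_{13}\lambda_2/h_{12}$, so
\[
t_3\leq h_{03}\lambda_2y^0_2=\kappa_2\,\frac{h_{13}\lambda_2}{h_{12}}\,h_{02}y^0_2=\kappa_2\frac{z_3}{z_2}\,t_2.
\]
These two estimates give (iii).

Since $(a_{0j}t_j)_{j\geq1}$ is non-increasing, $\Phi(\bu,\bv)\leq\Phi(\be,\bv)$. By the last assertion of Proposition~\ref{Pratio}, the same argument gives $\Phi(\bu,\one)\leq\Phi(\be,\one)$. In transposed form, this says
\begin{equation}\label{Eone}
\Phi(\one,\bv)\leq\Phi(\one,\be)\leq C.
\end{equation}
In the notation of Lemma~\ref{Lalt},
\begin{align*}
s_1-S&=\Phi(\be,\one),&E&=\Phi(\be,\bv)-\Phi(\be,\one),\\
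T&=\Phi(\be,\bv)-\Phi(\one,\bv),&F&=\Phi(\bu,\bv)-\Phi(\one,\bv).
\end{align*}
Thus $F\leq T$. Also $0\leq s_1-S\leq C$, because $(s_i)$ is non-increasing.

If $F\leq0$, then $\Phi(\bu,\bv)\leq C$ by \eqref{Eone}. If $E\leq0$, then $\Phi(\bu,\bv)\leq\Phi(\be,\bv)\leq C$. In both cases \eqref{EPhi} holds, as $a_{00}>1$ and $C\geq0$. Otherwise $E>0$ and $0<F\leq T$. Then \eqref{Eone} and Lemma~\ref{Lalt} give
\[
\Phi(\bu,\bv)=\frac FT\,\Phi(\be,\bv)+\Bigl(1-\frac FT\Bigr)\Phi(\one,\bv)\leq C+\frac{EF}{T}\leq C+(a_{00}-1)(s_1-S)\leq a_{00}C.
\]
This proves \eqref{EPhi}, and completes the proof of Theorem~\ref{Tkey}.
\end{proof}

To pass to contiguous submatrices we use Fekete's argument \cite{FP12}, adapted to matrices with zeros.

\begin{prop}\label{PFekete}
Let $H$ be a staircase matrix. If $\zeta(K)\geq0$ for all contiguous square submatrices $K$ of order at most $k$, then the same holds for all square submatrices of order at most $k$.
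\end{prop}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. By the induction hypothesis, $\cZ_\infty$ contains all square submatrices of order less than $k$, and all contiguous ones of order $k$. Let $A$ be TP. Call a minor of $H\circ A$ \textit{inner} if its diagonal entries are positive. All other minors vanish, by Lemma~\ref{Lstair}(a). By Theorem~\ref{Tkey} and Lemma~\ref{Lstrict}, the inner minors of order less than $k$ are positive, and so are the contiguous inner minors of order $k$.

We show that every inner minor, in rows $i_1<\dots<i_k$ and columns $j_1<\dots<j_k$, is positive. We use induction on $(i_k-i_1)+(j_k-j_1)$. If the minor has a zero entry next to its diagonal, then by Lemma~\ref{Lstair}(b) it is a product of two smaller inner minors. Suppose it has no such entry and is not contiguous. After transposing if necessary, we can adjoin a new column between $j_1$ and $j_k$. Apply \eqref{EPl} to the resulting $k\times(k+1)$ matrix, with its last row, and with $a,b,c$ the first, the new and the last column. Then $P_b$ is the given minor. In each of the other five minors, the $l$th column lies between $j_{l-1}$ and $j_{l+1}$, where $j_0:=j_1$ and $j_{k+1}:=j_k$. So these five minors are inner. They are positive by the two inductions, and hence $P_b>0$.

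By Theorem~\ref{Tclassical}(b), $H\circ A$ is TN$_k$ for every TN matrix $A$. Now take for $A$ a zigzag matrix with zero rows and columns inserted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
We have seen that (1)$\implies$(2)$\implies$(3). Applying \eqref{Ezeta} with $r=\infty$ to the square submatrices of $H$ gives (3)$\implies$(1). Lemma~\ref{Lstair} gives (3)$\implies$(4). Proposition~\ref{PFekete} gives (4)$\implies$(3), since $\zeta(K)=0$ if $K$ has a zero row or column.

A multiplier with positive entries preserves TP matrices by Lemma~\ref{Lstrict}. Conversely, if \eqref{Emult} preserves TP matrices, then $H$ has positive entries, and it is a multiplier by Theorem~\ref{Tclassical}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
Part (1) is \eqref{Ezeta} with $r=\infty$; equality is attained because zigzag matrices have unit diagonal. For (2), apply \eqref{Ezeta} with $r=3$ to the square submatrices of $H$.
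\end{proof}

\begin{rem}\label{Rneeded}
Every zigzag matrix $Z$ of order $k\geq3$ is needed in Theorem~\ref{TA}. Such a matrix has ones on its three central diagonals. For each $i$, exactly one of $z_{i,i+2}$ and $z_{i+2,i}$ is zero, and these choices determine $Z$. Let $N$ be the $0$-$1$ matrix that marks these $k-2$ zeros. Let $L$ be tridiagonal, with diagonal $(1,2,\dots,2,1)$ and ones next to the diagonal. Then $\det L=0$, the proper principal minors of $L$ are positive, and its $(i,j)$ cofactor is $(-1)^{i+j}$.

For small $\delta>0$, consider the staircase matrix $H=L+\delta N-\delta^2E_{11}$. Then $\det(H\circ Z)=-\delta^2$. For every other zigzag matrix $Z'$ of order $k$, we have $\det(H\circ Z')=c\delta+O(\delta^2)$ with $c\geq1$. A proper contiguous square submatrix of $H$ is either triangular, or close to a proper principal submatrix of $L$, or close to a unitriangular matrix. In each case it passes all its tests. By Proposition~\ref{PFekete}, the test with $Z$ is the only one that $H$ fails.
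\end{rem}

\section{Theorems~\ref{TC} and~\ref{TD}: Recognition of multipliers and Gaussian matrices}\label{S3}

Both proofs rest on one observation. Let $K$ be square. For a word $w$ in the letters $\sC,\sR$ that is shorter than the order of $K$, let $K_w$ be the result of applying the corresponding operations to $K$ in turn. If $K$ is a multiplier, then every $K_w$ has non-negative entries, by Lemma~\ref{Lclosed}. Conversely, by \eqref{Econd}, the upper left entries of the $K_w$ with $w$ of length $t-1$ are precisely the numbers $\det(K_{\leq t}\circ Z)$, with $Z$ a zigzag matrix of order $t$.

If the last operation applied is $\sC$, then $K_w$ agrees with a trailing principal submatrix of $K$ outside its first column. We call this column a \textit{state of type $\sC$}. If the last operation is $\sR$, the same holds for the first row, which we call a \textit{state of type $\sR$}. The definitions of $\sC$ and $\sR$ show that, for words of a given length and states of a given type:
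\begin{itemize}
\item[(i)] each of the two operations acts on states by a linear map;
\item[(ii)] the operation that changes the type uses only the first two coordinates of the state.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{TC}]
Delete the zero rows and columns of $H$, and check that what remains is a staircase matrix with non-negative entries. This takes $O(mn)$ operations. For each entry, let $K$ be the largest contiguous square submatrix with that entry in its upper left corner. By Theorem~\ref{TA} and the observation above, $H$ is a multiplier if and only if all states of all these matrices $K$ are non-negative vectors.

Fix $K$, of order $k$. For $1\leq t<k$ we construct sets $\mathcal{C}_t$ and $\mathcal{R}_t$, each with at most $2t$ elements. They consist of states of types $\sC$ and $\sR$ reached after $t$ operations, and they generate the same convex cones as all such states. For $t=1$ there is one state of each type. Given $\mathcal{C}_t$ and $\mathcal{R}_t$, reject $H$ if one of their members has a negative coordinate. Otherwise the first two coordinates of the members of $\mathcal{R}_t$ generate a cone in $[0,\infty)^2$. This cone is already generated by at most two of them, which are found with $O(t)$ operations. Let $\mathcal{C}_{t+1}$ consist of the images under $\sC$ of these states and of all states in $\mathcal{C}_t$. Define $\mathcal{R}_{t+1}$ symmetrically. By (i) and (ii), the new sets have the required properties.

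Each step takes $O(tk)$ operations, so each of the at most $mn$ matrices $K$ takes $O(k^3)$. Every coordinate of a state has the form $\det(K'\circ Z)$, for a square submatrix $K'$ of $H$ and a zigzag matrix $Z$. So for rational $H$, all numbers in the computation have polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TD}]
As $G_n(q)$ is TP$_2$, statements (1) and (2) are equivalent by Theorem~\ref{TB}. Each contiguous square submatrix of $G_n(q)$ is some $G_k(q)$, up to positive scaling of rows and columns. So by Theorem~\ref{TA}, (1) holds if and only if $\zeta(G_k(q))\geq0$ for all $k$. Equivalently, every state of the infinite matrix $(q^{(i-j)^2/2})_{i,j\geq1}$ must have a non-negative first coordinate.

Write a state as $(q^{d^2/2}\phi(d))_{d\geq0}$. The initial matrix corresponds to $\phi\equiv1$, of either type. The operations that keep and change the type send $\phi$ to
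\begin{equation}\label{Egauss}
d\mapsto\phi(0)-q^{d+1}\phi(d+1)\qquad\text{and}\qquad d\mapsto\phi(0)-q^{d+1}\phi(1),
\end{equation}
respectively. By linearity, we may divide the new state by $\phi(0)$ whenever this number is positive. Put $\xi=\phi(1)/\phi(0)$, and
\[
f(x)=\frac{1-q^2x}{1-qx},\qquad\text{so that}\qquad f(x)-x=\frac{qx^2-(1+q^2)x+1}{1-qx}.
\]
The function $f$ is increasing on $[1,1/q)$. The quadratic in the numerator has discriminant
\[
(1+q^2)^2-4q=(1-q)(1-3q-q^2-q^3).
\]

Suppose $q>q_0$. Then the discriminant is negative, so $f(x)-x$ has a positive lower bound on $[1,1/q)$. Change the type at every step. Then $\xi$ starts at $1$, and is replaced by $f(\xi)$ as long as $\xi<1/q$. After finitely many steps, $\xi\geq1/q$. If $\xi>1/q$, the next state has a negative first coordinate. If $\xi=1/q$, the next state has $\phi(0)=0<\phi(1)$, and by \eqref{Egauss} the one after it has a negative first coordinate. So (1) fails.

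Suppose $q\leq q_0$, and let $\xi_*$ be the smaller root of the quadratic. Then $1<\xi_*\leq(1+q^2)/(2q)$ and $f(\xi_*)=\xi_*$. We claim that every normalized state satisfies
\begin{equation}\label{Einv}
q\leq\phi(0)\leq\phi(1)\leq\phi(2)\leq\cdots\leq1\qquad\text{and}\qquad\xi\leq\xi_*.
\end{equation}
This holds for $\phi\equiv1$. If it holds for $\phi$, then by \eqref{Egauss} either successor has the form $\psi(d)=1-q^{d+1}x_d$, where $x_0=\xi$ and $x_d\leq x_{d+1}\leq x_d/q$. Hence $\psi$ is non-decreasing and at most $1$. Moreover,
\[
\psi(0)\geq1-q\xi_*\geq\frac{1-q^2}{2}\geq q,\qquad\frac{\psi(1)}{\psi(0)}\leq f(\xi)\leq\xi_*.
\]
This proves \eqref{Einv}, and (1) follows.
\end{proof}

\end{document}
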